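# Structure-Factor Bounds for Superfluid ³He in Aerogel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition temperature of ³He in aerogel has been explained with particular models of inhomogeneous scattering. We derive upper and lower bounds on pair breaking that hold for any distribution of scatterers. They require only the mean, the extreme values and the structure factor of the scatterer density. The bounds are nonperturbative, hold at all temperatures, and coincide to second order in the density contrast. For the parameters of the first torsional oscillator experiment and a peak density up to 2.3 times the mean, a periodic medium needs a period above 100 nm, and 220 nm is enough. Without periodicity, wavelengths above 68 nm are necessary.

---

Aerogel lowers the transition temperature $T_c$ of superfluid ³He [1], and the pressure dependence of $T_c$ disagrees with the homogeneous scattering model (HSM) [2]. Thuneberg, Yip, Fogelström and Sauls [3] accounted for the data with the isotropic inhomogeneous scattering model (IISM), a spherical cell with a chosen density profile that is solved numerically. They inferred an inhomogeneity scale of 100 nm and left open its relation to x-ray measurements. Hänninen and Thuneberg [4] studied further profiles, and Sauls and Sharma [5] proposed a heuristic interpolation formula.

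The closest earlier work is by Fomin [6]. Following Larkin and Ovchinnikov [7], he expressed the second-order shift of $T_c$ through the structure factor and summed the higher orders approximately. That calculation is restricted to the Ginzburg-Landau (GL) region, and the summation has no error estimate. The experiments extend to $T_c=0$, and the aerogel has structure on the scale of the coherence length itself.

In this letter we bound the pair breaking from both sides without choosing a profile or expanding in a small parameter. We combine the even-odd variational principle of transport theory [8] with the method of Hashin and Shtrikman [9], which has previously been applied to diffusion among sinks [10]. The formulas of Refs. [5,6] emerge as a limit of one of the bounds, and the length scale of Ref. [3] becomes an inequality valid for all profiles of given contrast. We also find a constraint on the pressure dependence of $T_c$ that holds for every geometry.

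*Quasiclassical theory.*—We adopt the assumptions of Ref. [3]: weak coupling, and incoherent, nonmagnetic, isotropic scattering centers. Their density $n(\mathbf r)$ is any bounded function, and $\ell(\mathbf r)\propto1/n(\mathbf r)$ is the local transport mean free path. We identify $T_c$ with the linear instability of the normal state. The sample is a box with periodic boundary conditions, which may be a unit cell or an arbitrarily large piece of a random medium.

We define
$$\xi=\frac{\hbar v_F}{2\pi k_BT}=\xi_0\frac{T_{c0}}{T},\qquad x(\mathbf r)=\frac{\xi}{2\ell(\mathbf r)},\qquad \tau=\ln\frac{T_{c0}}{T},\qquad a_n=n-\tfrac12 ,$$
where $T_{c0}$ is the bulk transition temperature and $n=1,2,\dots$ labels the Matsubara frequencies. Brackets denote the average over $\mathbf r$ and the momentum direction $\hat{\mathbf p}$, and $\langle f,g\rangle=\langle f^*g\rangle$.

In linear order the spin components decouple. Each has the form $\Delta=\sqrt3\,\mathbf A(\mathbf r)\cdot\hat{\mathbf p}$, and the pair amplitude obeys [11]
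$$(a_n+xC+D)f_n=\Delta,\qquad D=\tfrac12\xi\,\hat{\mathbf p}\cdot\nabla . \tag{1}$$
The collision operator $C\ge0$ is diagonal in spherical harmonics. Its eigenvalue is 0 for $l=0$ and 1 for $l=1$. The other eigenvalues depend on the differential cross section, and all equal 1 for $s$-wave scattering.

The second-order free energy is $N(0)\{Q[\mathbf A]-\tau\langle|\mathbf A|^2\rangle\}$, where
$$Q[\mathbf A]=\sum_n\left[\frac{\langle|\Delta|^2\rangle}{a_n}-\mathrm{Re}\langle\Delta,f_n\rangle\right]. \tag{2}$$
Thus $\tau=\Lambda$ at $T_c$, with $\Lambda=\inf Q/\langle|\mathbf A|^2\rangle$. In the HSM, $\Lambda$ equals $\Lambda_h(x)=\psi(\frac12+x)-\psi(\frac12)$, where $\psi$ is the digamma function.

We split $f_n=g+h$ into parts odd and even in $\hat{\mathbf p}$. The even part of (1) gives $h=-(a_n+xC)^{-1}Dg$. Since $D^\dagger=-D$, the odd part becomes $\mathcal Mg=\Delta$, with the positive operator $\mathcal M=a_n+xC+D^\dagger(a_n+xC)^{-1}D$. Hence $\langle\Delta,f_n\rangle=\max_g[2\mathrm{Re}\langle\Delta,g\rangle-\langle g,\mathcal Mg\rangle]$, and
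$$Q=\sum_n\min_{g\ \rm odd}\Big[\frac{\langle|\Delta|^2\rangle}{a_n}-2\mathrm{Re}\langle\Delta,g\rangle+\langle g,(a_n+xC)g\rangle+\langle Dg,(a_n+xC)^{-1}Dg\rangle\Big]. \tag{3}$$
Scattering raises the third term and lowers the fourth. For this reason we compare with auxiliary media that have two different scattering rates.

*Homogeneous reference media.*—Let $x_o$ and $x_e$ be constant rates for the odd and even harmonics, and put
$$R_n=\left[a_n+x_oC+D^\dagger(a_n+x_eC)^{-1}D\right]^{-1}.$$
For a plane wave $\mathbf A\propto e^{i\mathbf q\cdot\mathbf r}$, symmetry about $\mathbf q$ gives $\langle\Delta,R_n\Delta\rangle=K_{nL}|A_L|^2+K_{nT}|\mathbf A_T|^2$. Here $L$ and $T$ denote the longitudinal and transverse parts. The gradient term in $R_n^{-1}$ is $q^2$ times a positive operator. Therefore each $K_{n\alpha}(q)$ decreases from the value $1/(a_n+x_o)$ at $q=0$.

For $s$-wave scattering the kernels are elementary. Let $Y=q\xi/2$, $u=\hat{\mathbf p}\cdot\hat{\mathbf q}$ and $z^2=Y^2/[(a_n+x_o)(a_n+x_e)]$. On odd functions,
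$$R_n^{-1}g=(a_n+x_o)\left[(1+z^2u^2)g+(x_e/a_n)z^2u\langle ug\rangle_{\hat{\mathbf p}}\right].$$
The last term has rank one, and inversion gives
$$K_{nT}=\frac{3(I-J)}{2(a_n+x_o)},\qquad K_{nL}=\frac{3J}{(a_n+x_o)[1+(x_e/a_n)(1-I)]}, \tag{4}$$
with $I=(\arctan z)/z$ and $J=(1-I)/z^2$. The difference $3J-I$ is the average of $(3u^2-1)/(1+z^2u^2)$, which is not positive. So $K_{nL}\le K_{nT}$.

For the real medium we write $x(\mathbf r)=\bar x+\sum_{\mathbf q\ne0}x_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ and $b_n=a_n+\bar x$. For a real parameter $\nu$ and a unit vector $\mathbf e$ we define
$$\Lambda_\alpha(q)=\sum_n\Big(\frac1{a_n}-K_{n\alpha}\Big),\qquad s_{k\alpha}=\sum_n\frac{K_{n\alpha}}{b_n^k},\qquad W_\alpha(q)=s_{2\alpha}+\frac{s_{1\alpha}^2}{\Lambda_\alpha(q)-\nu}, \tag{5}$$
$$E=\sum_{\mathbf q\ne0}|x_{\mathbf q}|^2\left[|\mathbf e\cdot\hat{\mathbf q}|^2W_L+(1-|\mathbf e\cdot\hat{\mathbf q}|^2)W_T\right]. \tag{6}$$
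We call $\nu$ admissible if $\nu<\Lambda_\alpha(q)$ for both polarizations and all $\mathbf q\neq0$ in the box. Every $\nu\le\Lambda_h(x_o)$ is admissible.

In a large sample, $\sum|x_{\mathbf q}|^2\to\bar x^2\int d^3q\,S(\mathbf q)/(2\pi)^3$. The structure factor $S$ is the Fourier transform of $c(\mathbf r)=\langle\delta n(0)\delta n(\mathbf r)\rangle/\bar n^2$.

*Arbitrary inhomogeneous scattering.*—Suppose that $x_-\le x(\mathbf r)\le x_+$. Let $E_-$ be (6) evaluated with $(x_o,x_e)=(x_-,x_+)$, and let $E_+$ be (6) with $(x_o,x_e)=(x_+,x_-)$. Put $\bar\Lambda=\Lambda_h(\bar x)$ and $\delta_\pm=|\Lambda_h(x_\pm)-\bar\Lambda|$. The quantity we bound is the pair breaking at fixed mean order parameter,
$$F(\nu)=\inf\left\{Q[\mathbf A]-\nu\langle|\mathbf A-\mathbf e|^2\rangle\ :\ \langle\mathbf A\rangle=\mathbf e\right\}. \tag{7}$$
Our main result is
$$\boxed{\ \bar\Lambda-\frac{E_-}{1+E_-/\delta_-}\ \le\ F(\nu)\ \le\ \bar\Lambda-\frac{E_+}{1-E_+/\delta_+}\ } \tag{8}$$
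Each side holds when $\nu$ is admissible for its own reference medium. If $E_+\ge\delta_+$, the right side is to be read as $-\infty$.

To prove the left inequality, take $(x_o,x_e)=(x_-,x_+)$ and $y(\mathbf r)=x(\mathbf r)-x_o\ge0$. Let $\Phi=\sqrt3\,\mathbf B(\mathbf r)\cdot\hat{\mathbf p}$ with any field $\mathbf B$, and let $c_n$ be any real numbers. We have $\langle g-c_n\Phi,\,yC(g-c_n\Phi)\rangle\ge0$ and $C\Phi=\Phi$. Therefore
$$\langle g,xCg\rangle\ge x_o\langle g,Cg\rangle+2c_n\mathrm{Re}\langle y\Phi,g\rangle-c_n^2\langle y|\mathbf B|^2\rangle .$$
Also $(a_n+xC)^{-1}\ge(a_n+x_eC)^{-1}$. After both inequalities are inserted in (3), the part quadratic in $g$ is $\langle g,R_n^{-1}g\rangle$. Minimizing over $g$ gives
$$Q\ge\sum_n\left[\frac{\langle|\Delta|^2\rangle}{a_n}-\big\langle\Delta-c_ny\Phi,\,R_n(\Delta-c_ny\Phi)\big\rangle-c_n^2\langle y|\mathbf B|^2\rangle\right]. \tag{9}$$

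Now choose $\mathbf B=\langle\mathbf A\rangle=\mathbf e$ and $c_n=\lambda/b_n$. The right side of (9) separates in Fourier space. With $\bar y=\bar x-x_o$, the $\mathbf q=0$ part is
$$\sum_n\left[\frac1{a_n}-\frac{(1-c_n\bar y)^2}{a_n+x_o}-c_n^2\bar y\right]=\sum_n\left[\frac1{a_n}-\frac1{b_n}-(1-\lambda)^2\Big(\frac1{a_n+x_o}-\frac1{b_n}\Big)\right]=\bar\Lambda-(1-\lambda)^2\delta, \tag{10}$$
where $\delta=\bar\Lambda-\Lambda_h(x_o)$. Including the $\nu$ term of (7), each component with $\mathbf q\ne0$ contributes
$$(\Lambda_\alpha-\nu)|A_{\mathbf q\alpha}|^2+2\lambda s_{1\alpha}\mathrm{Re}(A_{\mathbf q\alpha}^*x_{\mathbf q}e_\alpha)-\lambda^2s_{2\alpha}|x_{\mathbf q}e_\alpha|^2 . \tag{11}$$
The minimum of (11) is $-\lambda^2|x_{\mathbf q}e_\alpha|^2W_\alpha$. It is reached at
$$A_{\mathbf q\alpha}=-\frac{\lambda s_{1\alpha}x_{\mathbf q}e_\alpha}{\Lambda_\alpha-\nu}. \tag{12}$$
Summing all contributions, we get
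$$F\ge\bar\Lambda-(1-\lambda)^2\delta-\lambda^2E . \tag{13}$$
The choice $\lambda=\delta/(\delta+E)$ gives the left side of (8).

For the right side, take $(x_o,x_e)=(x_+,x_-)$. Then $y\le0$, and both inequalities leading to (9) are reversed. Using (12) as a trial function, we obtain (13) with the opposite inequality sign and $\delta=-\delta_+$. If $E_+<\delta_+$, minimizing over $\lambda$ gives the stated bound. Otherwise the expression is unbounded below. This completes the proof.

*Transition temperature.*—Consider first a periodic medium with a periodic order parameter, as in the IISM, and set $\nu=\tau$. If $\tau$ is admissible for the lower bound, then (9) with $c_n=0$ shows that states of zero mean cost energy. For the other states, the infimum of $Q-\tau\langle|\mathbf A|^2\rangle$ at given mean is $[F(\tau)-\tau]\,|\langle\mathbf A\rangle|^2$. Consequently:

- The normal state is stable if the left side of (8) exceeds $\tau$ for every $\mathbf e$.
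- It is unstable if the right side is below $\tau$ for some $\mathbf e$.

These two conditions bracket $T_c$ without solving the transport equation.

In an infinite random medium, a rare large void can nucleate a localized state near $T_{c0}$ while hardly changing $S(\mathbf q)$. A structure-factor bound must therefore distinguish such states from a macroscopic condensate. We use the coherent fraction $\kappa=|\langle\mathbf A\rangle|^2/\langle|\mathbf A|^2\rangle$. By (7), every order parameter satisfies
$$Q/\langle|\mathbf A|^2\rangle\ge\kappa F(\nu)+(1-\kappa)\nu .$$
The value $\nu=0$ is always admissible, and in three dimensions $E_-$ stays finite at infinite volume if $S$ is bounded. Taking $x_-=0$, we find that a state with coherent fraction $\kappa$ can be an unstable direction of the normal state only if
$$\ln\frac{T_{c0}}T>\frac{\kappa\,\bar\Lambda}{1+E_-/\bar\Lambda}\bigg|_{\nu=0}. \tag{14}$$
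Conversely, suppose that $\tau<\Lambda_h(x_+)$ and that the right side of (8) at $\nu=\tau$ is below $\tau$. Then (12) is an explicit unstable direction, and its $\kappa$ remains nonzero at infinite volume.

*Limiting cases.*—Let the density contrast in a fixed cell be of order $\epsilon$. Then $\delta_\pm$ is of order $\epsilon$ and $E_\pm=E_0+O(\epsilon^3)$. Here $E_0=O(\epsilon^2)$ is (6) with $x_o=x_e=\bar x$. The two sides of (8) merge, and solving $F(\Lambda)=\Lambda$ gives
$$\Lambda=\bar\Lambda-\max_{\mathbf e}E_0\big|_{\nu=\bar\Lambda}+O(\epsilon^3). \tag{15}$$
This is the exact second-order shift at any temperature, mean free path and wave number.

Next take the GL limit $x_+\ll1$, $q\xi\ll1$, with $x_-=0$ and arbitrary contrast. In this limit
$$\bar\Lambda=\frac{\pi^2\xi}{4\bar\ell},\qquad s_{1\alpha}=\frac{\pi^2}2,\qquad \Lambda_T=\frac{\Lambda_L}3=\frac{7\zeta(3)}{20}q^2\xi^2,$$
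where $1/\bar\ell=\langle1/\ell\rangle$, and $s_{2\alpha}$ is negligible. For isotropic $S(q)$ the lower bound becomes
$$F(0)\ge\frac{\pi^2\xi/4\bar\ell}{1+\dfrac{5\pi^2}{9\zeta(3)}\dfrac{\xi_a^2}{\xi\bar\ell}},\qquad \xi_a^2=\int_0^\infty r\,c(r)\,dr . \tag{16}$$
The second-order term of (16) agrees with Fomin's, including the coefficient. The whole expression has the form of his approximate summation [6] and of the Sauls-Sharma interpolation [5]. That form is thus a one-sided bound, and (8) extends it beyond the GL region.

In the GL limit the lower bound is attained. Take scattering layers of thickness $d$ and spacing $w$, with $\xi\ll d\ll w$ and $\mathbf e$ parallel to the layers. Then $|x_{\mathbf q}|=\bar x$ for the relevant harmonics, and the left side of (8) is $\bar\Lambda/(1+\bar\Lambda\Gamma)$ with $\Gamma=\sum_{\mathbf q\neq0}(\Lambda_T-\nu)^{-1}$. On the other hand, the GL form of the functional in (7) is
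$$\bar\Lambda\Big|1+\sum_{\mathbf q\ne0}A_{\mathbf q}\Big|^2+\sum_{\mathbf q\ne0}(\Lambda_T-\nu)|A_{\mathbf q}|^2 .$$
Its minimum is also $\bar\Lambda/(1+\bar\Lambda\Gamma)$. Equality holds throughout the crossover from linear to quadratic suppression of $T_c$.

*Inhomogeneity length.*—We now ask which wavelengths a medium must contain to produce a given $T_c$. Assume $s$-wave scattering and $0\le x\le M\bar x$. A limit on the contrast $M$ is needed because scatterers packed into small opaque clumps shadow each other. Suppose that $x_{\mathbf q}=0$ for $0<q<G$.

Since $x^2\le M\bar xx$, we have $\sum|x_{\mathbf q}|^2\le(M-1)\bar x^2$. By (5), $W_\alpha$ grows with each $K_{n\alpha}$. Hence $W_L\le W_T$, and both decrease with $q$. Let all kernels refer to $(x_o,x_e)=(0,M\bar x)$ and $\nu=\tau$. For a periodic medium and order parameter with $\Lambda_T(G)>\tau$, the bound (8) then shows that $\Lambda>\tau$ whenever
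$$\frac{\bar\Lambda^2}{\bar\Lambda+(M-1)\bar x^2\,W_T(q_*)}>\tau,\qquad q_*=G. \tag{17}$$

Periodicity can be dropped at the cost of a smaller $q_*$. Choose $p\le G/2$ such that $\Lambda_T(p)>\tau$. In (9), let $\mathbf B$ be the part of $\mathbf A$ with $q<p$, and write $\delta x=x-\bar x$.

The function $|\mathbf B|^2$ contains only wave numbers below $G$, so $\langle x|\mathbf B|^2\rangle=\bar x\langle|\mathbf B|^2\rangle$. It follows that
$$\langle|\delta x\,\mathbf B|^2\rangle\le(M-1)\bar x^2\langle|\mathbf B|^2\rangle .$$
The source $\delta x\,\mathbf B$ contains only wave numbers above $G-p\ge p$. The terms of (9) therefore fall into two groups.

- For $q<p$, we use $K_{n\alpha}\le1/a_n$ and (10). These terms contribute at least $[\bar\Lambda-(1-\lambda)^2\bar\Lambda]\langle|\mathbf B|^2\rangle$.
- For $q\ge p$, we subtract $\tau|\mathbf A_{\mathbf q}|^2$ and minimize as in (11). These terms contribute at least $-\lambda^2W_T(G-p)\langle|\delta x\,\mathbf B|^2\rangle$.

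Optimizing $\lambda$ shows that $Q\ge\tau\langle|\mathbf A|^2\rangle$ if (17) holds with $q_*=G-p$. The conditions are strict, so they survive a small increase of $\tau$, and again $\Lambda>\tau$. This holds for every order parameter, localized or not, in a box of any size.

We take the numbers from Ref. [3]. The sample of Porto and Parpia has $T_c=0.7T_{c0}$ at $\xi_0=36$ nm, and the surface area of the aerogel gives $\bar\ell=150$ nm. We choose $M=2.3$, which covers the best-fitting IISM profile ($M=143/63$). Then
$$\xi=51.43\ {\rm nm},\quad \bar x=0.1714,\quad x_+=0.3943,\quad \tau=0.3567,\quad \bar\Lambda=0.6598,\quad \delta_+=0.538 .$$
Equations (4) and (5) give the values below. For small $z$ one can use $K_{nT}=(1-z^2/5+3z^4/35-\dots)/(a_n+x_o)$.

| $(x_o,x_e)$ | $Y$ | $K_{1T}$ | $K_{2T}$ | $K_{3T}$ | $\Lambda_T$ | $s_{1T}$ | $s_{2T}$ | $W_T$ |
|---|---|---|---|---|---|---|---|---|
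| $(0,x_+)$ | 1.615 | 1.200 | 0.577 | 0.375 | 0.940 | 2.589 | 2.970 | 14.5 |
| $(0,x_+)$ | 0.730 | 1.673 | 0.643 | 0.394 | 0.361 | | | |
| $(x_+,0)$ | 0.734 | 0.934 | 0.509 | 0.341 | 1.410 | 2.125 | 2.348 | 6.63 |

Condition (17) amounts to $W_T(q_*)<14.67$, which the first row satisfies. That row corresponds to the wavelength $\pi\xi/Y=100$ nm. Hence no periodic medium with these $\bar\ell$ and $M$ has a periodic instability at the observed $T_c$ unless $2\pi/G>100$ nm.

The second row allows $p\xi/2=0.73$, so the general argument applies when $G\xi/2\ge2.345$. Hence any medium with these $\bar\ell$ and $M$, periodic or not, must contain wavelengths above 68 nm.

The third row shows that the first estimate is accurate to about a factor of two. Take layers with $x=x_+$ that fill a fraction $1/M$ of space, are separated by empty gaps, and have period 220 nm. The two lowest Fourier components alone give
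$$\sum|x_{\mathbf q}|^2=\frac{2x_+^2}{\pi^2}\sin^2\frac\pi M=0.0302 .$$
For $\mathbf e$ along the layers this implies $E_+\ge0.200$. Then (8) gives $F\le0.342<\tau$, so this medium is already superfluid at $0.7T_{c0}$.

The shortest period that can produce the observed $T_c$ thus lies between 100 and 220 nm, or $1/G$ between 16 and 35 nm. X-ray scattering finds that correlations set in at $1/q\approx10$–$30$ nm [12]. The required inhomogeneity is therefore compatible with the x-ray scale. For a random sample, (14) gives a direct test: with $\kappa=0.8$, for example, the measured structure factor must yield $E_-\ge0.31$ at $\nu=0$.

*Pressure dependence.*—The last constraint needs neither $M$ nor $S(\mathbf q)$. It assumes only that the operator $\mathcal L=\hat{\mathbf p}\cdot\nabla+C/\ell(\mathbf r)$ does not depend on pressure or temperature. The argument is related to the correlation-function method of de Gennes [13].

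Fix $\mathbf A$ with $\langle|\mathbf A|^2\rangle=1$, and let $m(\omega)=\langle\Delta,(\omega+\mathcal L)^{-1}\Delta\rangle$. Because $\mathrm{Re}\langle f,\mathcal Lf\rangle\ge0$, this function is analytic with nonnegative real part for $\mathrm{Re}\,\omega>0$. Moreover, $\omega m\to1$ as $\omega\to+\infty$. By Herglotz's theorem, such a function has the form $m=\int d\mu(k)/(\omega-ik)$ with a probability measure $\mu$ on the real line. Setting $\omega=2a_n/\xi$ in (2) gives
$$Q=\int d\mu(k)\sum_n\frac{k^2\xi^2/4}{a_n(a_n^2+k^2\xi^2/4)} . \tag{18}$$
The measure does not depend on $\xi$. Each term is a concave, nondecreasing, nonnegative function of $\xi^2$, and these properties survive the infimum over $\mathbf A$. They also survive if the infimum is restricted to states with at least a given coherent fraction.

It follows that $\Lambda/\xi^2$ cannot increase with $\xi$. The quadratic suppression that Ref. [3] attributes to voids is therefore the steepest dependence on $\xi$ that any distribution of scatterers can produce.

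One measured point then limits $T_c$ at all higher pressures. Let $T_c/T_{c0}=0.7$ at $\xi_0=L$. For $\xi_0<L$, the normal state is unstable at the temperature where $\xi=L/0.7$, so the transition occurs at a smaller $\xi$. The monotonicity of $\Lambda/\xi^2$ now gives
$$\Big(\frac{T_c}{T_{c0}}\Big)^2\ln\frac{T_{c0}}{T_c}\ge0.174\,\Big(\frac{\xi_0}L\Big)^2 . \tag{19}$$
For the sample with $L=24$ nm [3], this requires $T_c<0.912\,T_{c0}$ at the melting pressure, where $\xi_0=16$ nm.

*Conclusions.*—The inequalities (8) replace the choice of a scattering profile by the structure factor and the extreme values of the density. They hold at all temperatures and coincide to second order in the contrast, and the lower one is attained in the GL limit. They show that inhomogeneity on a scale of order 100 nm is necessary at the contrast used in the IISM. The numerical lengths depend on the sample and on the assumed $\bar\ell$ and $M$. Our results concern the onset of superfluidity, and corresponding bounds on the pairing amplitude below $T_c$ remain to be found.

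---

[1] J. V. Porto and J. M. Parpia, Phys. Rev. Lett. **74**, 4667 (1995); D. T. Sprague *et al.*, *ibid.* **75**, 661 (1995); K. Matsumoto *et al.*, *ibid.* **79**, 253 (1997).

[2] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961); A. I. Larkin, JETP Lett. **2**, 130 (1965).

[3] E. V. Thuneberg, S. K. Yip, M. Fogelström, and J. A. Sauls, Phys. Rev. Lett. **80**, 2861 (1998); cond-mat/9601148.

[4] R. Hänninen and E. V. Thuneberg, Phys. Rev. B **67**, 214507 (2003); cond-mat/0301154.

[5] J. A. Sauls and P. Sharma, Phys. Rev. B **68**, 224502 (2003); cond-mat/0306099.

[6] I. A. Fomin, JETP Lett. **88**, 59 (2008); arXiv:1501.06399, Eqs. (27) and (33).

[7] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **34**, 651 (1972).

[8] V. S. Vladimirov, Trudy Mat. Inst. Steklov **61**, 3 (1961).

[9] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962).

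[10] D. R. S. Talbot and J. R. Willis, Proc. R. Soc. London A **370**, 351 (1980); K. Z. Markov, D. R. S. Talbot, and J. R. Willis, IMA J. Appl. Math. **56**, 133 (1996).

[11] G. Eilenberger, Z. Phys. **214**, 195 (1968); J. W. Serene and D. Rainer, Phys. Rep. **101**, 221 (1983).

[12] W. P. Halperin and J. A. Sauls, cond-mat/0408593.

[13] P. G. de Gennes, Rev. Mod. Phys. **36**, 225 (1964).
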